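\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vp}{\varphi}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Diss}{\operatorname{Diss}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wto}{\rightharpoonup}

\title{\bf Stochastic Doubly Nonlinear Evolution Equations with General Convex Dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
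\maketitle

\begin{abstract}
Existence of martingale solutions is proven for doubly nonlinear evolution equations with multiplicative noise and a convex dissipation potential that need not be comparable to the square of a Hilbert norm. The potential may have any power growth, be positively $1$-homogeneous, or take the value $+\infty$. The solutions are continuous in the energy space and satisfy an exact energy-dissipation balance. The proof combines the energy-weighted Galerkin approximation of Gess with an equicontinuity estimate that needs no viscosity and with a one-sided It\^o formula. The results are applied to stochastic doubly nonlinear $p$-Laplace systems, to stochastic rate-independent systems and to stochastic unidirectional diffusion.
\end{abstract}

\noindent{\bf Mathematics Subject Classification}: Primary: 60H15, 35K55. Secondary: 34G25, 35A15, 47J35, 74C05.

\section{Introduction}

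We construct solutions to stochastic doubly nonlinear equations with a general convex dissipation potential. In the deterministic equation $\partial\Psi(\dot u)+D\vp(u)\ni0$ the force derived from an energy $\vp$ is balanced by a friction force derived from a convex potential $\Psi$. Since the trajectories of an SPDE have no time derivative, the friction is applied, as in \cite{SS23}, to their part of finite variation. This leads to
\begin{equation}\label{eq:main}
 dX_t=dK_t+\sum_{k\ge1}B_k(X_t)\,dW^k_t,\qquad \partial\Psi(\dot K_t)+D\vp(X_t)\ni0 .
\end{equation}
If $\Psi=\frac12\|\cdot\|_H^2$ for a Hilbert space $H$, then \eqref{eq:main} is an SPDE of gradient type in the sense of Gess \cite{Ges12}.

Most of the interest in doubly nonlinear equations comes from potentials of a different kind. Three model cases of the second relation in \eqref{eq:main} are
\begin{align}
 |\dot K|^{q-2}\dot K&=\Delta_pX, \label{eq:ex1}\\
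 \operatorname{Sign}(\dot K)&\ni\Delta_pX, \label{eq:ex2}\\
 \dot K&=\big(\dv((1+|\nabla X|^2)^{\frac{p-2}2}\nabla X)\big)_+ . \label{eq:ex3}
\end{align}
They describe power-law friction, dry friction and irreversible evolution. We solve all three within one framework: \eqref{eq:ex1} for $p\ge2$ and $1<q\le p$, and \eqref{eq:ex2}, \eqref{eq:ex3} for $p\ge2$.

Let us compare this with earlier work. The deterministic theory covers Hilbert spaces \cite{CV90}, Banach spaces \cite{Col92}, general superlinear potentials \cite{MRS13}, rate-independent systems \cite{MT04,MR15} and unidirectional flows \cite{AK19}; for \eqref{eq:ex1} with $q=p$ see \cite{HL16}. Much less is known in the stochastic case. Barenblatt equations, with linear elliptic part and Lipschitz friction, are treated in \cite{BLMZ21} and the references given there. The closest result is due to Scarpa and Stefanelli \cite{SS23}. They obtain martingale solutions for nonlinear energies, provided that the friction operator acts on a Hilbert space, is coercive and grows at most linearly. (They also admit forcing terms which are not gradients; we do not consider these.) Thus $\Psi$ has quadratic growth from above and from below, which excludes \eqref{eq:ex1} with $q\neq2$, \eqref{eq:ex2} and \eqref{eq:ex3}. If $\vp$ is quadratic, \eqref{eq:main} can be rewritten as a gradient flow in the energy space, and the methods of stochastic variational inequalities become relevant (cf.\ \cite{GT16}). For non-quadratic $\vp$ there is no such monotone structure, and to our knowledge existence beyond quadratic dissipation has remained open. This is the problem solved here. We do not claim uniqueness for non-quadratic $\vp$.

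The proof has three ingredients. The first is taken from \cite{Ges12}. The basic a-priori estimate for \eqref{eq:main} is It\^o's formula for $\vp$, so an approximation has to keep the noise bounded in terms of $\vp$. Gess observed that drift and noise need not be projected in the same way: he projects the drift orthogonally in $H$, and replaces the noise by its best approximation in the distance defined by the energy. In our situation there is no space $H$. We restrict $\Psi$ to the Galerkin space, which takes the place of the orthogonal projection, and keep the best approximation for the noise. The approximate solutions then satisfy an exact energy-dissipation balance, whatever the growth of $\Psi$.

The second ingredient is compactness in time. If $\Psi$ grows linearly, the balance only bounds the total variation of $K$ in a weak norm, which does not prevent jumps. We compare $X_t$ with an earlier state $X_s$ at which the dual dissipation is small. A pigeonhole argument over logarithmically many time scales provides such a state and yields equicontinuity in the energy space.

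The third ingredient identifies the limit. Passing to the limit gives only an inequality, and It\^o's formula for $\vp(X)$ is not available, because $\dot K$ and $D\vp(X)$ are in general not in duality. In \eqref{eq:ex2} the former, and in \eqref{eq:ex3} the latter, is a priori only a measure. We prove the missing half of It\^o's formula by a second order expansion of $\vp$ along Gaussian increments. It involves no pairing of $\dot K$ with $D\vp(X)$.

The formulation of gradient flows by an energy-dissipation balance goes back to De Giorgi (cf.\ \cite{AGS08,MRS13}), and its use in limit passages to Sandier and Serfaty \cite{SS04}. For SPDE with quadratic dissipation it was introduced in \cite{SS21}. Solution concepts for SPDE based on energy inequalities are also used in \cite{LMR26}.

Section \ref{sec:setup} contains the assumptions and the results. Existence (Theorem \ref{thm:main}) is proven in Section \ref{sec:proof}. In Section \ref{sec:prop} we recover the inclusion in \eqref{eq:main} from the balance (Theorem \ref{thm:ident}) and prove uniqueness for quadratic energies (Theorem \ref{thm:unique}). The examples are treated in Section \ref{sec:appl}.

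\section{Setup and Main Results}\label{sec:setup}

Fix $T>0$. Let $V$ be a separable, strictly convex, $2$-smooth Banach space, for example a closed subspace of a separable $L^p$-space with $2\le p<\infty$. Then $V$ is reflexive. Let $W=(W^k)_{k\ge1}$ be independent Brownian motions. For a continuous adapted process $G$ in $\ell^2(V)$, the integral $M=\int G\,dW=\sum_k\int G_k\,dW^k$ is a continuous process in $V$, and for $\kappa\ge2$
\begin{equation}\label{eq:BDG}
 \E\|M_t-M_s\|_V^\kappa\le C_\kappa\,\E\Big(\int_s^t\|G_r\|_{\ell^2(V)}^2\,dr\Big)^{\kappa/2}
\end{equation}
(cf.\ \cite{Ond04}). Let $V$ be compactly and densely embedded in a Banach space $Y$, so that $Y^*\subseteq V^*$. The letters $c,C$ denote positive constants.

\begin{enumerate}
\item[(A1)] (Energy) $\vp\in C^1(V)$ is non-negative, $D\vp:V\to V^*$ is Gateaux differentiable, and $u\mapsto D^2\vp(u)(g,g)$ is continuous for each $g\in V$. There are $p\ge2$ and $\lambda\ge0$ such that, for $u,v\in V$,
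\[ \vp(u)\ge c\|u\|_V^p-C,\qquad \|D^2\vp(u)\|\le C(1+\|u\|_V)^{p-2}, \]
\begin{equation}\label{eq:convex}
 \cR(u,v):=\vp(u)-\vp(v)-\la D\vp(v),u-v\ra\ge c\|u-v\|_V^p-\lambda\|u-v\|_Y^2 .
\end{equation}
\item[(A2)] (Dissipation) $\Psi:V\to[0,\infty]$ is convex and lower semicontinuous (l.s.c.) with respect to $\|\cdot\|_Y$, $\Psi(0)=0$, and $\Psi(v)\ge c\|v\|_Y-C$. If $\lambda>0$, then $\Psi$ is \emph{superlinear}: for each $a>0$ there is $C_a$ with $\Psi(v)\ge a\|v\|_Y-C_a$.
\item[(A3)] (Noise) $B=(B_k):V\to\ell^2(V)$ is continuous and $\|B(u)\|_{\ell^2(V)}\le C(1+\|u\|_V)$.
\end{enumerate}
By \eqref{eq:convex} and the compact embedding, $\vp$ is weakly sequentially l.s.c. Let $\Psi^*(\eta):=\sup_{v\in V}(\la\eta,v\ra-\Psi(v))\ge0$ for $\eta\in V^*$, and set
\[ \xi(u):=-D\vp(u),\qquad J(u):=\Psi^*(\xi(u)),\qquad \cD:=\{u\in V\mid \xi(u)\in Y^*,\ J(u)<\infty\}. \]
Two further conditions are needed only where $J$ is finite.
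\begin{enumerate}
\item[(A4)] (Closedness) If $u_n\wto u$ in $V$ and $\sup_nJ(u_n)<\infty$, then $D\vp(u_n)\wto D\vp(u)$ in $V^*$, $B(u_n)\to B(u)$ in $\ell^2(V)$, and $D^2\vp(u_n)(g,g)\to D^2\vp(u)(g,g)$ for all $g\in V$.
\item[(A5)] (Second order lower bound) If $J(u)<\infty$, $0<t_n\to0$, $g_n,g\in V$ and $\|g_n-g\|_Y\to0$, then
\[ \liminf_{n\to\infty}\,t_n^{-2}\,\cR(u+t_ng_n,u)\ge\tfrac12D^2\vp(u)(g,g). \]
\end{enumerate}
Condition (A5) is one half of second order epi-differentiability (cf.\ \cite{Roc90}). It prevents $K$, which is regular only in $Y$, from cancelling the quadratic variation of the noise in the energy. Both conditions are often automatic.

\begin{remark}\label{rem:auto}
Assume (A1)--(A3).

(i) \emph{If $\Psi(v_n)\to0$ whenever $v_n\wto0$ in $V$, then (A4) holds.} Indeed, for $u_n$ as in (A4) and $a>0$,
\[ a\la D\vp(u_n),u_n-u\ra\le J(u_n)+\Psi(a(u-u_n)). \]
Letting $n\to\infty$ and then $a\to\infty$ gives $\limsup\la D\vp(u_n),u_n-u\ra\le0$. By \eqref{eq:convex},
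\[ 2c\|u_n-u\|_V^p\le\la D\vp(u_n)-D\vp(u),u_n-u\ra+2\lambda\|u_n-u\|_Y^2, \]
so $u_n\to u$ in $V$.

(ii) \emph{If $p=2$, then (A5) holds.} By \eqref{eq:convex} we may assume that $g_n$ is bounded in $V$, so $g_n\wto g$. It remains to divide by $t_n^2$ in
\[ \cR(u+t_ng_n,u)\ge\cR(u+t_ng,u)+t_n\la D\vp(u+t_ng)-D\vp(u),g_n-g\ra-\lambda t_n^2\|g_n-g\|_Y^2 . \]

(iii) \emph{If $\Psi$ is superlinear, then $\cD$ is dense in $V$.} In this case $\Psi^*$ is finite on $Y^*$. For $x\in V$ let $z_n$ minimize $\vp(z)+n\|z-x\|_Y^2$. Then $D\vp(z_n)\in Y^*$, $\vp(z_n)\le\vp(x)$ and $z_n\wto x$. Applying \eqref{eq:convex} to $\cR(z_n,x)$ gives $z_n\to x$ in $V$.
\end{remark}

For a continuous path $K:[0,T]\to V$ we define
\[ \Diss(K;s,t):=\sup\sum_{i}(t_i-t_{i-1})\,\Psi\Big(\frac{K_{t_i}-K_{t_{i-1}}}{t_i-t_{i-1}}\Big), \]
where the supremum is over all partitions of $[s,t]$. By convexity the sums increase under refinement, so $\Diss$ is additive over adjacent intervals. By (A2) it controls the total variation of $K$ in $Y$. To a continuous adapted process $X$ in $V$ with $X_0=x$ we associate $M:=\int B(X)\,dW$, $K:=X-x-M$ and
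\[ N_t:=\sum_k\int_0^t\la D\vp(X_r),B_k(X_r)\ra\,dW_r^k+\frac12\sum_k\int_0^tD^2\vp(X_r)(B_k(X_r),B_k(X_r))\,dr . \]
If $K$ is of class $C^1$ in $V$, It\^o's formula reads $\vp(X_t)+\int_0^t\la\xi(X_r),\dot K_r\ra dr=\vp(x)+N_t$. Moreover, $\xi\in\partial\Psi(\dot K)$ is equivalent to $\la\xi,\dot K\ra=\Psi(\dot K)+\Psi^*(\xi)$. This motivates the following definition.

\begin{definition}
A \emph{(martingale) solution} to \eqref{eq:main} with initial value $x\in V$ consists of a stochastic basis, Brownian motions $W$ on it, and an adapted process $X$ with continuous paths in $V$ and $X_0=x$, such that almost surely
\begin{equation}\label{eq:EDB}
 \vp(X_t)+\Diss(K;0,t)+\int_0^tJ(X_r)\,dr=\vp(x)+N_t,\qquad t\in[0,T].
\end{equation}
\end{definition}

\begin{theorem}\label{thm:main}
Assume (A1)--(A5) and let $x$ belong to the closure of $\cD$ in $V$. Then \eqref{eq:main} has a solution with initial value $x$. For every solution and every $\kappa\ge1$,
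\[ \E\Big(\sup_{t\le T}\|X_t\|_V+\Diss(K;0,T)+\int_0^TJ(X_r)\,dr\Big)^\kappa<\infty . \]
\end{theorem}

For superlinear $\Psi$ every $x\in V$ is admissible, by Remark \ref{rem:auto}(iii). The next theorem shows that \eqref{eq:EDB} has the expected meaning. In particular, in case (i) the solutions are strong in the analytic sense.

\begin{theorem}\label{thm:ident}
Assume (A1)--(A5) and let $X$ be a solution.
\begin{enumerate}[(i)]
\item Let $Y$ be reflexive and $\Psi$ superlinear. Then $K$ is absolutely continuous in $Y$ and, $dt\otimes\PP$-a.e.,
\begin{equation}\label{eq:dual}
 \Psi^*(\xi(X_t)+\eta)\ge\Psi^*(\xi(X_t))+\la\eta,\dot K_t\ra\qquad\text{for all }\eta\in Y^*.
\end{equation}
If moreover $\Psi$ extends to a continuous convex function on $Y$, then $D\vp(X_t)\in Y^*$ and $\partial\Psi(\dot K_t)+D\vp(X_t)\ni0$ in $Y^*$, $dt\otimes\PP$-a.e.
\item Let $\Psi$ be positively $1$-homogeneous and $\lambda=0$. Then, almost surely, for all $t\in[0,T]$ and $z\in V$,
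\[ \vp(X_t)\le\vp(z)+\Psi(z-X_t),\qquad \vp(X_t)+\Diss(K;0,t)=\vp(x)+N_t . \]
\end{enumerate}
\end{theorem}

The two relations in (ii) are the stochastic counterpart of the stability condition and the energy balance that define energetic solutions \cite{MT04}.

\begin{theorem}\label{thm:unique}
Let $V$ be a Hilbert space, $\vp=\frac12\|\cdot\|_V^2$, $B:V\to\ell^2(V)$ Lipschitz, and assume (A2). Two solutions on the same stochastic basis, driven by the same $W$, satisfy
\[ \E\|X^1_t-X^2_t\|_V^2\le e^{Ct}\|x^1-x^2\|_V^2 . \]
If also (A4) holds and $x\in\overline\cD$, there is a unique probabilistically strong solution.
\end{theorem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We first prove the one-sided It\^o formula and a general convergence result. The latter is then applied twice: to the Galerkin approximation for continuous $\Psi$, and to a regularization of general $\Psi$.

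\subsection{A one-sided It\^o formula}

We write $\Delta_hZ_s:=Z_{s+h}-Z_s$.

\begin{lemma}\label{lem:ito}
Assume (A1), (A2), (A5). Let $X=x+K+M$ with $M=\int G\,dW$ and $K_0=0$, where $X$ and $G$ are continuous adapted processes in $V$ and $\ell^2(V)$. Suppose that $\sup\|X\|_V$, $\sup\|G\|_{\ell^2(V)}$, $\Diss(K;0,T)$ and $\int_0^TJ(X_r)dr$ have finite moments of all orders. Let
\[ \Gamma_h(s):=\Psi(h^{-1}\Delta_hK_s)+J(X_s)-\la\xi(X_s),h^{-1}\Delta_hK_s\ra\ \ge0 . \]
Then for all $t\in(0,T]$
\begin{multline}\label{eq:ito}
 \E\Big(\vp(X_t)+\Diss(K;0,t)+\int_0^tJ(X_s)ds\Big)\\
 \ge\vp(x)+\frac12\E\int_0^t\sum_kD^2\vp(X_s)(G_k(s),G_k(s))\,ds+\limsup_{h\to0}\E\int_0^{t-h}\Gamma_h(s)\,ds .
\end{multline}
\end{lemma}

\begin{proof}
By the definitions of $\cR$ and $\Gamma_h$,
\[ \frac{\Delta_h\vp(X)_s}h+\Psi\Big(\frac{\Delta_hK_s}h\Big)+J(X_s)=\frac{\cR(X_{s+h},X_s)}h+\Gamma_h(s)-\frac{\la\xi(X_s),\Delta_hM_s\ra}h . \]
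We integrate over $s\in[0,t-h]$ and take expectations. The last term has mean zero. The first term contributes $\E\vp(X_t)-\vp(x)+o(1)$, by continuity and dominated convergence. Writing $s=a+ih$ with $a\in[0,h)$, we see that $\int_0^{t-h}\Psi(h^{-1}\Delta_hK_s)ds$ is an average over $a$ of partition sums, and hence at most $\Diss(K;0,t)$. It therefore suffices to show
\begin{equation}\label{eq:second}
 \liminf_{h\to0}\E\int_0^{t-h}\frac{\cR(X_{s+h},X_s)}h\,ds\ge\frac12\E\int_0^t\sum_kD^2\vp(X_s)(G_k(s),G_k(s))\,ds .
\end{equation}

Let $g_h(s):=h^{-1/2}\sum_kG_k(s)\Delta_hW^k_s$ and $e_h(s):=h^{-1/2}\Delta_hX_s-g_h(s)$. The pair $(X_s,g_h(s))$ has the same law as $(X_s,g(s))$, where $g(s):=\sum_kG_k(s)\gamma_k$ and the $\gamma_k$ are standard Gaussian variables, independent of each other and of $(X,G)$. We claim that
\begin{equation}\label{eq:err}
 \epsilon_h:=\E\int_0^{t-h}\|e_h(s)\|_Y^2\,ds\to0 .
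\end{equation}
Indeed, $e_h(s)=h^{-1/2}\Delta_hK_s+h^{-1/2}\int_s^{s+h}(G(r)-G(s))\,dW_r$. The second summand is handled by \eqref{eq:BDG} and the continuity of $G$. For the first we use
\[ \frac1h\int_0^{t-h}\|\Delta_hK_s\|_Y^2\,ds\le\sup_s\|\Delta_hK_s\|_Y\cdot\operatorname{Var}_Y(K;0,T), \]
the continuity of $K$, and dominated convergence.

For $\delta>0$ and $u,g\in V$ define
\[ f_\delta(u,g):=\inf\big\{h^{-1}\cR(u+\sqrt h\,g',u)+\lambda\|g'\|_Y^2\ \big|\ 0<h<\delta,\ g'\in V,\ \|g'-g\|_Y<\delta\big\}. \]
By \eqref{eq:convex}, $f_\delta\ge0$. Writing $g'=g+e$, we see that $f_\delta$ is an infimum of continuous functions, and hence Borel. It increases as $\delta\downarrow0$. If $J(u)<\infty$, then by (A5) its limit is at least $\frac12D^2\vp(u)(g,g)+\lambda\|g\|_Y^2$. For $h<\delta$ and $b>0$, Chebyshev's inequality gives
\[ \E\int_0^{t-h}\frac{\cR(X_{s+h},X_s)+\lambda\|\Delta_hX_s\|_Y^2}h\,ds\ge\E\int_0^{t-h}b\wedge f_\delta(X_s,g(s))\,ds-\frac{b\,\epsilon_h}{\delta^2}. \]
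By \eqref{eq:err}, $\E\int_0^{t-h}h^{-1}\|\Delta_hX_s\|_Y^2ds\to\E\int_0^t\|g(s)\|_Y^2ds$. We let $h\to0$, and then $\delta\downarrow0$ and $b\uparrow\infty$. Since $J(X_s)<\infty$ a.e., the left hand side of \eqref{eq:second} is at least $\frac12\E\int_0^tD^2\vp(X_s)(g(s),g(s))ds$. Averaging over the $\gamma_k$ yields \eqref{eq:second}.
\end{proof}

\subsection{Convergence of approximate solutions}

In this subsection we assume (A1)--(A3), (A5) and $x\in\overline\cD$. For each $n$ let $V_n\subseteq V$ be a closed subspace, let $\Psi_n:V\to[0,\infty]$ be convex and l.s.c.\ with $\Psi_n(0)=0$, and let $B^n:V\to\ell^2(V)$ be continuous. Let $X^n$ be a continuous adapted process in $V_n$, on a stochastic basis of its own, with $X_0^n=x_n\in V_n$. We define $J_n,\Diss_n,M^n,K^n,N^n$ as above, using $\Psi_n$ and $B^n$. We suppose that almost surely
\begin{equation}\label{eq:EDI}
 \vp(X^n_t)+\Diss_n(K^n;s,t)+\int_s^tJ_n(X^n_r)dr\le\vp(X^n_s)+N^n_t-N^n_s,\qquad s\le t,
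\end{equation}
and that the following conditions hold.
\begin{enumerate}
\item[(C1)] $x_n\to x$ in $V$. The lower bounds in (A2) and the bound in (A3) hold for $\Psi_n$ and $B^n$, uniformly in $n$.
\item[(C2)] $\limsup_n\Psi_n^*(\eta)\le\Psi^*(\eta)$ for all $\eta\in Y^*$. For each $v\in V$ there are $v_n\to v$ in $V$ with $\limsup_n\Psi_n(v_n)\le\Psi(v)$.
\item[(C3)] If, along a subsequence, $u_n\in V_n$, $u_n\wto u$ and $J_n(u_n)$ is bounded, then the conclusions of (A4) hold along this subsequence, with $B^n(u_n)$ in place of $B(u_n)$.
\end{enumerate}
Let $[\,\cdot\,]$ denote the H\"older seminorm of order $\frac14$, taken in $V$ or in $\R$, and put
\[ L_n:=\sup_t\|X^n_t\|_V+\Diss_n(K^n;0,T)+\int_0^TJ_n(X^n_r)dr+[M^n]+[N^n]. \]

\begin{lemma}\label{lem:moments}
$\sup_n\E L_n^\kappa<\infty$ for all $\kappa\ge1$. Only (A1), (C1) and the case $s=0$ of \eqref{eq:EDI} are needed.
\end{lemma}

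\begin{proof}
By (A1) and (C1),
\[ \Big(\sum_k\la D\vp(u),B^n_k(u)\ra^2\Big)^{1/2}+\sum_k|D^2\vp(u)(B_k^n(u),B_k^n(u))|\le C(1+\vp(u)). \]
All terms on the left of \eqref{eq:EDI} are non-negative. We stop $X^n$ when it leaves a ball and apply the inequalities of Burkholder and Gronwall. This gives $\E\sup_t\vp(X_t^n)^\kappa\le C_\kappa$. With \eqref{eq:BDG} we obtain $\E|N^n_t-N^n_s|^\kappa+\E\|M^n_t-M^n_s\|_V^\kappa\le C_\kappa|t-s|^{\kappa/2}$ for $\kappa\ge2$. Kolmogorov's criterion bounds $[M^n]$ and $[N^n]$. The remaining terms are bounded by \eqref{eq:EDI}.
\end{proof}

Let $w(X,\delta):=\sup_{|t-s|\le\delta}\|X_t-X_s\|_V$.

\begin{lemma}\label{lem:equi}
$\lim_{\delta\to0}\limsup_n\PP(w(X^n,\delta)>\varepsilon)=0$ for every $\varepsilon>0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:moments} it suffices to estimate $w(X^n,\delta)$ on the event $\{L_n\le L\}$, for fixed $L>0$. We omit the index $n$ on the processes. By $\omega$ we denote non-decreasing functions with $\omega(0+)=0$ that depend on $L$ but not on $n$. First,
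\begin{equation}\label{eq:weakmod}
 \lambda\|X_t-X_s\|_Y^2\le\omega(t-s).
\end{equation}
This is trivial if $\lambda=0$. Otherwise it follows from $[M]\le L$ and from $a\|K_t-K_s\|_Y\le L+C_a(t-s)$, which holds for all $a>0$.

For $z\in V$ and $s<t$, Fenchel's inequality gives
\[ \la\xi(z),K_t-K_s\ra\le\Diss_n(K;s,t)+(t-s)J_n(z). \]
Since $\cR(X_t,z)-\cR(X_s,z)=\vp(X_t)-\vp(X_s)+\la\xi(z),X_t-X_s\ra$, the dissipation cancels against \eqref{eq:EDI}, and
\begin{equation}\label{eq:rel}
 \cR(X_t,z)\le\cR(X_s,z)+(t-s)J_n(z)+(1+\|\xi(z)\|_{V^*})L(t-s)^{1/4}.
\end{equation}
This holds pathwise for all $z$, so we may take $z=X_s$. With \eqref{eq:convex} and \eqref{eq:weakmod} we get
\begin{equation}\label{eq:incr}
 c\|X_t-X_s\|_V^p\le\omega(t-s)+(t-s)J_n(X_s).
\end{equation}

Let $0<\delta<h$ and $\tau\le t\le(\tau+\delta)\wedge T$. Suppose first that $\tau\ge h$. Since $\int_0^TJ_n(X_s)ds\le L$ and $\int_{\tau-h}^{\tau-\delta}(\tau-s)^{-1}ds=\log(h/\delta)$, there is an $s\in[\tau-h,\tau-\delta]$ with
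\[ (\tau-s)J_n(X_s)\le L/\log(h/\delta). \]
As $t-s\le2(\tau-s)\le2h$, applying \eqref{eq:incr} on $[s,\tau]$ and on $[s,t]$ yields
\begin{equation}\label{eq:late}
 \|X_t-X_\tau\|_V^p\le C\big(\omega(2h)+L/\log(h/\delta)\big).
\end{equation}
If $\tau<h$, choose $z\in\cD$ with $\|z-x\|_V\le1$. By (C2), $J_n(z)\le J(z)+1$ for large $n$. By (A1), $\cR(x_n,z)\le C\|x_n-z\|_V^2$. Hence \eqref{eq:rel} with $s=0$, \eqref{eq:convex} and \eqref{eq:weakmod} give, for large $n$,
\begin{equation}\label{eq:early}
 \sup_{r\le2h}\|X_r-z\|_V^p\le C\big(\|x_n-z\|_V^2+\omega(2h)+h(J(z)+1)\big).
\end{equation}
We choose $z$ close to $x$, then $h$ small, and then $\delta$ small. By \eqref{eq:late} and \eqref{eq:early}, $w(X^n,\delta)\le\varepsilon$ on $\{L_n\le L\}$ for all large $n$.
\end{proof}

\begin{proposition}\label{prop:conv}
A subsequence of $X^n$ converges in law in $C([0,T];Y)$ to a solution of \eqref{eq:main} with initial value $x$.
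\end{proposition}

\begin{proof}
\emph{Step 1: Compactness.} By Lemmas \ref{lem:moments} and \ref{lem:equi} and the compactness of $V\subseteq Y$, the laws of $X^n$ are tight in $C([0,T];Y)$. Let $W^n$ be the Brownian motions driving $X^n$. By Skorokhod's theorem we may assume, along a subsequence, that $(X^n,W^n)\to(X,W)$ almost surely in $C([0,T];Y)\times C([0,T])^{\mathbb N}$ on one probability space. The inequality \eqref{eq:EDI} is preserved, since it depends only on the joint law of $(X^n,W^n)$. The components of $W$ are independent Brownian motions for the augmented filtration generated by $(X,W)$, because independence of the future increments from the past passes to the limit.

The norm of $V$, extended by $+\infty$, is l.s.c.\ on $Y$. Hence $\sup_t\|X_t\|_V$ has finite moments of all orders, and $\PP(w(X,\delta)>\varepsilon)\le\liminf_n\PP(w(X^n,\delta)>\varepsilon)$. By Lemma \ref{lem:equi}, $X$ is continuous in $V$. Let $M,K,N$ be the processes associated with $X$.

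\emph{Step 2: The stochastic terms.} For $\rho>0$ let $A^n_\rho$ be the set of points in $[0,T]\times\Omega$ where $\|X^n\|_V+J_n(X^n)\le\rho$. Its complement has measure at most $C/\rho$. Fix a point of $[0,T]\times\Omega$. Along those $n$ for which it lies in $A_\rho^n$ we have $X^n_t\wto X_t$ in $V$, so (C3) applies. Therefore the following convergences hold in measure:
\begin{align*}
 B^n(X^n)&\to B(X)\quad\text{in }\ell^2(V),\\
 \big(\la D\vp(X^n),B^n_k(X^n)\ra\big)_k&\to\big(\la D\vp(X),B_k(X)\ra\big)_k\quad\text{in }\ell^2,\\
 \textstyle\sum_kD^2\vp(X^n)(B_k^n(X^n),B_k^n(X^n))&\to\textstyle\sum_kD^2\vp(X)(B_k(X),B_k(X)).
\end{align*}
In the last two lines we first replaced $B^n_k(X^n)$ by $B_k(X)$ and then used dominated convergence in $k$. By Lemma \ref{lem:moments} the convergences hold in $L^2([0,T]\times\Omega)$.

We now use \cite[Lemma 2.1]{DGT11}: if $W^n\to W$ uniformly and the integrands converge in $L^2(0,T;\ell^2)$, both in probability, then the stochastic integrals converge in $L^2(0,T)$ in probability. Together with the uniform H\"older bounds this shows that $N^n\to N$ and $\la\eta,K^n\ra\to\la\eta,K\ra$ uniformly on $[0,T]$, in probability, for each $\eta\in Y^*$.

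\emph{Step 3: The inequality.} By (A2) and separability there are $\eta_j\in Y^*$ with $\Psi(v)=\sup_j(\la\eta_j,v\ra-\Psi^*(\eta_j))$ for all $v\in V$. Along a further subsequence, $N^n$ and all $\la\eta_j,K^n\ra$ converge uniformly, almost surely. Fix such a sample point. By \eqref{eq:EDI}, $\sup_n\sup_t\|X^n_t\|_V<\infty$. Hence $X_t^n\wto X_t$ and $\vp(X_t)\le\liminf\vp(X^n_t)$ for all $t$.

Applying $\Psi_n(v)\ge\la\eta_j,v\ra-\Psi_n^*(\eta_j)$ and (C2) on each interval of a fixed partition, we obtain $\Diss(K;0,t)\le\liminf\Diss_n(K^n;0,t)$. Next, let $\liminf J_n(X_r^n)$ be finite, and pass to a subsequence attaining it. By (C3), $\xi(X^n_r)\wto\xi(X_r)$. With $v_n\to v$ as in (C2),
\[ \lim J_n(X^n_r)\ge\liminf\big(\la\xi(X_r^n),v_n\ra-\Psi_n(v_n)\big)\ge\la\xi(X_r),v\ra-\Psi(v). \]
Thus $J(X_r)\le\liminf J_n(X^n_r)$ for all $r$. Fatou's lemma and \eqref{eq:EDI} now give
\[ Q_t:=\vp(x)+N_t-\vp(X_t)-\Diss(K;0,t)-\int_0^tJ(X_r)dr\ge0,\qquad t\in[0,T]. \]

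\emph{Step 4: The equality.} Lemma \ref{lem:moments} applies to $X$ and provides the moments required in Lemma \ref{lem:ito}. That lemma, with $G=B(X)$, gives $\E Q_t\le0$. So almost surely $Q_t=0$ on a countable dense set containing $0$ and $T$. Since $t\mapsto\Diss(K;0,t)$ is monotone and all other terms of $Q$ are continuous, $Q\equiv0$.
\end{proof}

\subsection{Weighted Galerkin approximation}\label{sec:galerkin}

We first prove existence under the additional assumption that $\Psi$ is finite and continuous with respect to $\|\cdot\|_Y$. Let $V_1\subseteq V_2\subseteq\cdots$ be finite dimensional subspaces with dense union. By (A1), the energy is comparable to $\|\cdot\|_V^p$ up to additive constants. Following \cite{Ges12}, we let $\cP_n:V\to V_n$ be the best approximation in this distance:
\[ \|\cP_nv-v\|_V=\min_{z\in V_n}\|z-v\|_V . \]
By strict convexity, $\cP_n$ is well defined and continuous. It is in general nonlinear, but
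\begin{equation}\label{eq:proj}
 \|\cP_nv\|_V\le2\|v\|_V,\qquad \|\cP_nv-z\|_V\le\operatorname{dist}(z,V_n)+2\|v-z\|_V .
\end{equation}
Put $x_n:=\cP_nx$, $B^n_k:=\cP_n\circ B_k$ for $k\le n$, and $B_k^n:=0$ for $k>n$.

Choose a Euclidean norm $|\cdot|_n$ on $V_n$ with $|v|_n^2\le\frac1n\|v\|_V^2$. Let $\Psi_n:=\Psi+|\cdot|_n^2$ on $V_n$, and $\Psi_n:=+\infty$ elsewhere. For $\eta\in V^*$, the function $\la\eta,\cdot\ra-\Psi_n$ has a unique maximizer $b_n(\eta)\in V_n$, and $b_n$ is Lipschitz. We consider the equation in $V_n$
\[ dX^n_t=b_n(\xi(X_t^n))\,dt+\sum_{k\le n}\cP_nB_k(X^n_t)\,dW^k_t,\qquad X^n_0=\cP_nx . \]
Its coefficients are continuous, so it has a weak solution up to an explosion time \cite[Theorem IV.2.3]{IW89}. Since $\vp\in C^2(V_n)$ and $\la\eta,b_n(\eta)\ra=\Psi_n(b_n(\eta))+\Psi_n^*(\eta)$, It\^o's formula gives
\[ \vp(X^n_t)+\int_s^t\big(\Psi_n(\dot K^n_r)+J_n(X^n_r)\big)dr=\vp(X_s^n)+N^n_t-N^n_s . \]
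By \eqref{eq:proj}, the stopped estimate in the proof of Lemma \ref{lem:moments} applies and excludes explosion. Jensen's inequality then yields \eqref{eq:EDI}.

It remains to check (C1)--(C3). Condition (C1) follows from \eqref{eq:proj} and $\Psi_n\ge\Psi$. For (C2) note that $\Psi_n^*\le\Psi^*$, and take $v_n=\cP_nv$. Let $u_n$ be as in (C3) and let $a>0$. Then $\cP_nu-u_n\in V_n$ is bounded in $V$ and tends to $0$ in $Y$, so
\[ a\la D\vp(u_n),u_n-\cP_nu\ra\le J_n(u_n)+\Psi_n(a(\cP_nu-u_n))\le C+o(1). \]
Since $\cP_nu\to u$ in $V$, we conclude as in Remark \ref{rem:auto}(i) that $u_n\to u$ in $V$. Then $B^n(u_n)\to B(u)$ in $\ell^2(V)$ by \eqref{eq:proj}, and (C3) follows. Proposition \ref{prop:conv} provides a solution.

\subsection{General dissipation}

For general $\Psi$ let
\[ \Psi_n(v):=\inf_{z\in V}\big(\Psi(z)+n\|v-z\|_Y^2\big). \]
This function is convex and $0\le\Psi_n(v)\le n\|v\|_Y^2$, so it is continuous with respect to $\|\cdot\|_Y$. If $\Psi\ge a\|\cdot\|_Y-C_a$, then $\Psi_n\ge a\|\cdot\|_Y-C_a-a^2/4$. Furthermore,
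\[ \Psi_n^*(\eta)=\Psi^*(\eta)+\tfrac1{4n}\|\eta\|_{Y^*}^2\quad\text{for }\eta\in Y^*,\qquad\Psi_n^*(\eta)=\infty\quad\text{otherwise.} \]
Thus $J_n\ge J$, so that (A5) holds for $\Psi_n$, and the set $\cD$ is the same for $\Psi_n$ and for $\Psi$. By Section \ref{sec:galerkin} there is a solution $X^n$ with dissipation $\Psi_n$ and initial value $x$. Subtracting \eqref{eq:EDB} at two times gives \eqref{eq:EDI}, with $V_n=V$ and $B^n=B$.

Conditions (C1) and (C2) follow from the above formulas, with $v_n=v$. Condition (C3) follows from (A4) and $J\le J_n$. Proposition \ref{prop:conv} yields a solution to \eqref{eq:main}. The moment bound holds for every solution by Lemma \ref{lem:moments}. This proves Theorem \ref{thm:main}. \qed

\section{Properties of solutions}\label{sec:prop}

\subsection{Proof of Theorem \ref{thm:ident}}

(i) Taking expectations in \eqref{eq:EDB} and comparing with \eqref{eq:ito}, we find $\E\int_0^{T-h}\Gamma_h(s)ds\to0$. So $\Gamma_h\to0$ a.e.\ along a sequence $h\to0$. For finitely many disjoint intervals $[s_i,t_i]$ and all $a>0$,
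\[ a\sum_i\|K_{t_i}-K_{s_i}\|_Y\le\Diss(K;0,T)+C_a\sum_i(t_i-s_i). \]
Hence $K$ is absolutely continuous in $Y$. As $Y$ is reflexive, $h^{-1}\Delta_hK_s\to\dot K_s$ in $Y$ for a.e.\ $s$. For all $\eta\in Y^*$, Fenchel's inequality gives
\begin{align*}
 \Psi^*(\xi(X_s)+\eta)&\ge\la\xi(X_s)+\eta,h^{-1}\Delta_hK_s\ra-\Psi(h^{-1}\Delta_hK_s)\\
 &=J(X_s)+\la\eta,h^{-1}\Delta_hK_s\ra-\Gamma_h(s).
\end{align*}
In the limit we obtain \eqref{eq:dual}.

If $\Psi$ is continuous on $Y$, it is bounded on a ball of $Y$ centered at $0$. Then $J(u)<\infty$ implies $\xi(u)\in Y^*$. By density of $V$, the restriction of $\Psi^*$ to $Y^*$ is the conjugate of $\Psi$ on $Y$. So \eqref{eq:dual} says that $\dot K_s\in\partial\Psi^*(\xi(X_s))$, that is, $\xi(X_s)\in\partial\Psi(\dot K_s)$.

(ii) Here $J$ takes only the values $0$ and $\infty$, and it is l.s.c.\ on $V$. Since $X$ is continuous and $\int_0^TJ(X_r)dr<\infty$, we have $J(X_t)=0$ for all $t$. Hence $\la\xi(X_t),z-X_t\ra\le\Psi(z-X_t)$ for all $z$. The claims follow from the convexity of $\vp$ and from \eqref{eq:EDB}. \qed

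\subsection{Proof of Theorem \ref{thm:unique}}

We use the midpoint argument known from deterministic gradient flows (cf.\ \cite{Gig10}). Condition (A5) holds by Remark \ref{rem:auto}(ii). We apply Lemma \ref{lem:ito} to $\frac12(X^1+X^2)$, with $K=\frac12(K^1+K^2)$ and $G=\frac12(B(X^1)+B(X^2))$. Since $\xi$ is linear, $J$ is convex, and so is $\Diss$. We subtract \eqref{eq:ito} from the average of the expectations of \eqref{eq:EDB} for $X^1$ and $X^2$. By the parallelogram law,
\[ \E\|X^1_t-X^2_t\|_V^2\le\|x^1-x^2\|_V^2+\E\int_0^t\|B(X^1_r)-B(X^2_r)\|_{\ell^2(V)}^2\,dr . \]
Gronwall's lemma gives the estimate. By the Yamada--Watanabe theorem in the general form of \cite{Kur14}, weak existence and pathwise uniqueness imply the existence of a unique probabilistically strong solution. \qed

\section{Applications}\label{sec:appl}

Let $\cO\subseteq\R^d$ be a bounded Lipschitz domain, $p\ge2$, and $V=W^{1,p}_0(\cO;\R^l)$ with norm $\|\nabla u\|_p$. Let $p^*$ be the Sobolev exponent, with $p^*=\infty$ if $p\ge d$. We consider
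\[ \vp(u)=\int_\cO\Phi(\nabla u)+F(u)\,dy,\qquad \xi(u)=\dv D\Phi(\nabla u)-DF(u),\qquad\Psi(v)=\int_\cO\psi(v)\,dy . \]
Here $\psi:\R^l\to[0,\infty]$ is convex and l.s.c.\ with $\psi(0)=0$. The functions $\Phi,F\ge0$ are of class $C^2$, and for some $\delta\in\{0,1\}$ (with $\delta=1$ if $p=2$) and $\lambda_0\ge0$ they satisfy
\begin{gather}
 c(\delta+|A|)^{p-2}|Z|^2\le D^2\Phi(A)(Z,Z)\le C(\delta+|A|)^{p-2}|Z|^2, \label{eq:Phi}\\
 D^2F\ge-\lambda_0I,\qquad|D^2F(z)|\le C(1+|z|)^{p-2}. \notag
\end{gather}
The $p$-Laplacian corresponds to $\delta=0$.

Condition (A3) holds for $B_k(u)=\sigma_k(\cdot,u(\cdot))$ if $\sigma_k\in C^1(\overline\cO\times\R^l;\R^l)$, $\sigma_k(y,0)=0$ for $y\in\partial\cO$, and
\[ |\sigma_k|+|\nabla_y\sigma_k|\le a_k(1+|z|),\qquad|\nabla_z\sigma_k|\le a_k,\qquad\textstyle\sum_ka_k^2<\infty . \]

\begin{lemma}\label{lem:A5}
Let $Y=L^q(\cO;\R^l)$ with $1\le q<p^*$, and let $q\ge2$ if $\lambda_0>0$. Then (A1) holds, with $\lambda=0$ if $\lambda_0=0$. The inequality in (A5) holds at every $u\in V$ if $\delta=1$, and at every $u$ with $\xi(u)\in L^{p'}$ if $\delta=0$.
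\end{lemma}

\begin{proof}
Define $\cR_\Phi$ as in \eqref{eq:convex}. By \eqref{eq:Phi},
\begin{equation}\label{eq:RPhi}
 \cR_\Phi(A+Z,A)\ge c(\delta+|A|+|Z|)^{p-2}|Z|^2 .
\end{equation}
Together with H\"older's inequality and dominated convergence this gives (A1).

Let $t_n,g_n,g$ be as in (A5). We may assume that the lower limit is a finite limit and that $g_n\to g$ a.e. We apply Fatou's lemma to the contribution of the convex function $F+\frac{\lambda_0}2|\cdot|^2$, and use $g_n\to g$ in $L^2$ if $\lambda_0>0$. This shows that the $F$-part of $\vp$ satisfies the required inequality. Hence the $\Phi$-part is bounded. By \eqref{eq:RPhi}, a subsequence of $\nabla g_n$ converges weakly to some $Z$ in $L^2(\mu\,dy)$, where $\mu:=(\delta+|\nabla u|)^{p-2}$.

We claim that $Z=\nabla g$ on $\{\mu>0\}$. This is clear if $\delta=1$. Let $\delta=0$. Then $f:=\dv D\Phi(\nabla u)\in L^{p'}$, and we recall the classical estimate of Simon \cite{Sim81}. Let $\tau_ev:=v(\cdot+e)-v$ and $\zeta\in C_c^\infty(\cO;[0,1])$. Testing with $\tau_{-e}(\zeta^2\tau_eu)$ and using \eqref{eq:Phi}, we get for small $|e|$
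\[ \int\zeta^2|\tau_e\nabla u|^p\le C|e|^2+C|e|\,\|f\|_{p'}\Big(\int\zeta^2|\tau_e\nabla u|^p\Big)^{1/p}. \]
Hence $\int\zeta^2|\tau_e\nabla u|^p\le C|e|^{p'}$. Choose $s$ with $1<sp<p'$. By Fubini's theorem, the restriction of $\nabla u$ to almost every line parallel to a coordinate axis belongs to $W^{s,p}_{\rm loc}$, and so is continuous.

By Mazur's lemma there are convex combinations $\tilde g_n$ of the $g_n$ with $\tilde g_n\to g$ in $L^1$ and $\nabla\tilde g_n\to Z$ in $L^2(\mu\,dy)$. Along a subsequence both convergences hold on almost every line parallel to the $j$-th axis. On such a line the set $\{\mu>0\}$ is open, and $\mu$ is locally bounded away from zero on it. Therefore $Z_j=\partial_jg$ there. This proves the claim.

Let $E_\rho:=\{\rho^{-1}\le\delta+|\nabla u|\le\rho,\ |\nabla g|\le\rho\}$. By the claim, $\nabla g_n\wto\nabla g$ in $L^2(E_\rho)$. By convexity of $\Phi$,
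\begin{multline*}
 \cR_\Phi(\nabla u+t_n\nabla g_n,\nabla u)\ge\cR_\Phi(\nabla u+t_n\nabla g,\nabla u)\\
 +t_n\big(D\Phi(\nabla u+t_n\nabla g)-D\Phi(\nabla u)\big):(\nabla g_n-\nabla g).
\end{multline*}
We divide by $t_n^2$ and integrate over $E_\rho$. The difference quotient of $D\Phi$ converges uniformly on $E_\rho$, so the right hand side tends to $\frac12\int_{E_\rho}D^2\Phi(\nabla u)(\nabla g,\nabla g)$. Outside $E_\rho$ we use $\cR_\Phi\ge0$. It remains to let $\rho\to\infty$ and to note that $D^2\Phi(\nabla u)=0$ on $\{\mu=0\}$.
\end{proof}

\subsection{Stochastic Doubly Nonlinear $p$-Laplace Systems}

\begin{theorem}\label{thm:power}
Let $c|a|^q-C\le\psi(a)\le C(1+|a|^q)$ with $1<q<p^*$. Assume that $q\le p$ if $\delta=0$, and that $q\ge2$ if $\lambda_0>0$. Let $B$ satisfy (A3). Then for each $x\in V$ there is a martingale solution $X$ with continuous paths in $W_0^{1,p}$ such that
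\[ X_t=x+\int_0^tv_r\,dr+\int_0^tB(X_r)\,dW_r,\qquad\dv D\Phi(\nabla X)-DF(X)\in\partial\psi(v)\quad\text{a.e.}, \]
where $v\in L^q(\Omega\times(0,T)\times\cO)$ and $\dv D\Phi(\nabla X)-DF(X)\in L^{q'}(\Omega\times(0,T)\times\cO)$.
\end{theorem}

\begin{proof}
Take $Y=L^q$. Then $\Psi$ is superlinear and continuous on $Y$, and $J(u)\ge c\|\xi(u)\|_{q'}^{q'}-C$. Condition (A4) follows from Remark \ref{rem:auto}(i). Condition (A5) follows from Lemma \ref{lem:A5}, since $L^{q'}\subseteq L^{p'}$ for $q\le p$. Now apply Theorem \ref{thm:main} and Theorem \ref{thm:ident}(i), with $v=\dot K$. The subdifferential of $\Psi$ on $L^q$ is given pointwise by $\partial\psi$, and the growth of $\psi$ gives $|v|^q\le C(1+|\xi(X)|^{q'})$.
\end{proof}

\subsection{Stochastic Rate-Independent Systems}

\begin{theorem}\label{thm:RIS}
Let $\psi(a)=|a|$ and $\lambda_0=0$, and let $B$ satisfy (A3). Let $x\in V$ with $\|\xi(x)\|_\infty\le1$. Then there is a martingale solution $X$ with continuous paths in $W^{1,p}_0$ such that almost surely, for all $t$,
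\[ \|\dv D\Phi(\nabla X_t)-DF(X_t)\|_\infty\le1,\qquad\vp(X_t)+\operatorname{Var}_{L^1}(K;0,t)=\vp(x)+N_t . \]
The total variation $\operatorname{Var}_{L^1}(K;0,T)$ has finite moments of all orders.
\end{theorem}

\begin{proof}
Take $Y=L^1$. Then $J(u)=0$ if $\|\xi(u)\|_\infty\le1$, and $J(u)=\infty$ otherwise, so $x\in\cD$. Conditions (A4) and (A5) follow from Remark \ref{rem:auto}(i) and Lemma \ref{lem:A5}. Apply Theorem \ref{thm:main} and Theorem \ref{thm:ident}(ii).
\end{proof}

\begin{remark}
Such solutions also arise as vanishing viscosity limits. Let $X^n$ be solutions from Theorem \ref{thm:power} for $\psi_n(a)=|a|+\frac1n|a|^2$. Conditions (C1) and (C2) are immediate, and (C3) follows as in Remark \ref{rem:auto}(i). By Proposition \ref{prop:conv}, a subsequence converges in law to a solution as in Theorem \ref{thm:RIS}.
\end{remark}

\subsection{Stochastic Unidirectional Diffusion}

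Let $l=1$, and let $\psi(a)=\frac12a^2$ for $a\ge0$ and $\psi(a)=\infty$ for $a<0$.

\begin{theorem}\label{thm:uni}
Let $\delta=1$. Assume (A3), and that $B$ maps weakly convergent sequences to strongly convergent ones, as is the case for additive noise. Then for each $x\in V$ there is a martingale solution $X$ with continuous paths in $W_0^{1,p}$ such that $\xi(X_t)$ is a Radon measure, $dt\otimes\PP$-a.e., its positive part belongs to $L^2(\Omega\times(0,T)\times\cO)$, and
\[ dX_t=\big(\dv D\Phi(\nabla X_t)-F'(X_t)\big)_+dt+B(X_t)\,dW_t . \]
\end{theorem}

\begin{proof}
Take $Y=L^2$. Then (A2) holds with superlinear $\Psi$, and (A1) and (A5) hold by Lemma \ref{lem:A5}. The potential $\Psi$ is the sum of the continuous function $\frac12\|\cdot\|_2^2$ and the indicator of the positive cone of $V$. Therefore
\[ \Psi^*(\eta)=\min\{\tfrac12\|f\|_2^2\mid f\in L^2,\ \eta\le f\}. \]
Thus $\Psi^*(\eta)$ is finite exactly if $\eta$ is a Radon measure with $\eta_+\in L^2$, and then $\Psi^*(\eta)=\frac12\|\eta_+\|_2^2$.

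To check (A4), let $u_n\wto u$ with $J(u_n)$ bounded. Then $\xi(u_n)_+$ is bounded in $L^2$. So $\xi(u_n)_-$ is bounded in $V^*$ and, being non-negative, has locally bounded mass. Hence $\dv D\Phi(\nabla u_n)$ is locally bounded in the space of measures. By the theorem of Boccardo and Murat \cite[Theorem 2.1]{BM92}, this bound and $u_n\wto u$ in $W^{1,p}$ imply $\nabla u_n\to\nabla u$ in measure. It follows that $D\Phi(\nabla u_n)\wto D\Phi(\nabla u)$ in $L^{p'}$, and that $D^2\Phi(\nabla u_n)\to D^2\Phi(\nabla u)$ weakly in $L^{p/(p-2)}$ (weakly$^*$ in $L^\infty$ if $p=2$). The terms containing $F$ converge by the compact embedding of $V$ into $L^p$. This gives (A4).

Theorem \ref{thm:main} provides a solution. If $\Psi^*(\xi)<\infty$, the singular part of $\xi$ is non-positive. Hence $\eta\mapsto\Psi^*(\xi+\eta)$ is Gateaux differentiable on $L^2$ at $0$, with derivative $\xi_+$. By \eqref{eq:dual}, $\dot K=\xi(X)_+$.
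\end{proof}

\begin{remark}
Let $\Phi(A)=\frac12|A|^2$ and $F=0$, and let $B$ be Lipschitz from $H^1_0$ to $\ell^2(H^1_0)$. By Theorem \ref{thm:unique}, the solutions of \eqref{eq:EDB} obtained in Theorems \ref{thm:power}, \ref{thm:RIS} and \ref{thm:uni} are then pathwise unique and probabilistically strong.
\end{remark}

\begin{thebibliography}{BLMZ21}

\bibitem[AGS08]{AGS08} L.~Ambrosio, N.~Gigli, and G.~Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, second ed., Birkh\"auser, Basel, 2008.

\bibitem[AK19]{AK19} G.~Akagi and M.~Kimura, \emph{Unidirectional evolution equations of diffusion type}, J. Differential Equations \textbf{266} (2019), 1--43.

\bibitem[BLMZ21]{BLMZ21} C.~Bauzet, F.~Lebon, A.~A. Maitlo, and A.~Zimmermann, \emph{Well-posedness for the coupling of a random heat equation with a multiplicative stochastic Barenblatt equation}, Stoch. Anal. Appl. \textbf{39} (2021).

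\bibitem[BM92]{BM92} L.~Boccardo and F.~Murat, \emph{Almost everywhere convergence of the gradients of solutions to elliptic and parabolic equations}, Nonlinear Anal. \textbf{19} (1992), 581--597.

\bibitem[Col92]{Col92} P.~Colli, \emph{On some doubly nonlinear evolution equations in Banach spaces}, Japan J. Indust. Appl. Math. \textbf{9} (1992), 181--203.

\bibitem[CV90]{CV90} P.~Colli and A.~Visintin, \emph{On a class of doubly nonlinear evolution equations}, Comm. Partial Differential Equations \textbf{15} (1990), 737--756.

\bibitem[DGT11]{DGT11} A.~Debussche, N.~Glatt-Holtz, and R.~Temam, \emph{Local martingale and pathwise solutions for an abstract fluids model}, Phys. D \textbf{240} (2011), 1123--1144.

\bibitem[Ges12]{Ges12} B.~Gess, \emph{Strong solutions for stochastic partial differential equations of gradient type}, J. Funct. Anal. \textbf{263} (2012), 2355--2383.

\bibitem[Gig10]{Gig10} N.~Gigli, \emph{On the heat flow on metric measure spaces: existence, uniqueness and stability}, Calc. Var. Partial Differential Equations \textbf{39} (2010), 101--120.

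\bibitem[GT16]{GT16} B.~Gess and J.~M. T\"olle, \emph{Stability of solutions to stochastic partial differential equations}, J. Differential Equations \textbf{260} (2016), 4973--5025.

\bibitem[HL16]{HL16} R.~Hynd and E.~Lindgren, \emph{A doubly nonlinear evolution for the optimal Poincar\'e inequality}, Calc. Var. Partial Differential Equations \textbf{55} (2016), Art.~100.

\bibitem[IW89]{IW89} N.~Ikeda and S.~Watanabe, \emph{Stochastic differential equations and diffusion processes}, second ed., North-Holland, Amsterdam, 1989.

\bibitem[Kur14]{Kur14} T.~G. Kurtz, \emph{Weak and strong solutions of general stochastic models}, Electron. Commun. Probab. \textbf{19} (2014), no.~58.

\bibitem[LMR26]{LMR26} R.~Lasarzik, S.~Metzger, and M.~E.~V. Reiter, \emph{Numerical approximation of probabilistically strong solutions to the stochastic harmonic map heat flow}, arXiv:2610.32588 (2026).

\bibitem[MR15]{MR15} A.~Mielke and T.~Roub\'{\i}\v{c}ek, \emph{Rate-independent systems: theory and application}, Springer, New York, 2015.

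\bibitem[MRS13]{MRS13} A.~Mielke, R.~Rossi, and G.~Savar\'e, \emph{Nonsmooth analysis of doubly nonlinear evolution equations}, Calc. Var. Partial Differential Equations \textbf{46} (2013), 253--310.

\bibitem[MT04]{MT04} A.~Mielke and F.~Theil, \emph{On rate-independent hysteresis models}, NoDEA Nonlinear Differential Equations Appl. \textbf{11} (2004), 151--189.

\bibitem[Ond04]{Ond04} M.~Ondrej\'at, \emph{Uniqueness for stochastic evolution equations in Banach spaces}, Dissertationes Math. \textbf{426} (2004).

\bibitem[Roc90]{Roc90} R.~T. Rockafellar, \emph{Generalized second derivatives of convex functions and saddle functions}, Trans. Amer. Math. Soc. \textbf{322} (1990), 51--77.

\bibitem[SaS04]{SS04} E.~Sandier and S.~Serfaty, \emph{Gamma-convergence of gradient flows with applications to Ginzburg--Landau}, Comm. Pure Appl. Math. \textbf{57} (2004), 1627--1672.

\bibitem[ScS21]{SS21} L.~Scarpa and U.~Stefanelli, \emph{The energy-dissipation principle for stochastic parabolic equations}, Adv. Math. Sci. Appl. \textbf{30} (2021), 429--452.

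\bibitem[ScS23]{SS23} L.~Scarpa and U.~Stefanelli, \emph{Doubly nonlinear stochastic evolution equations II}, Stoch. Partial Differ. Equ. Anal. Comput. \textbf{11} (2023), 307--347.

\bibitem[Sim81]{Sim81} J.~Simon, \emph{R\'egularit\'e de la solution d'un probl\`eme aux limites non lin\'eaires}, Ann. Fac. Sci. Toulouse Math. (5) \textbf{3} (1981), 247--274.

\end{thebibliography}

\end{document}
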